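\documentclass[11pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\def\inv{^{-1}}

\begin{document}

\title{On the rational subset problem for graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites, Silva and Steinberg proved that the fundamental group of a finite
graph of finitely generated groups with finite edge groups has decidable
rational subset problem precisely when its vertex groups do. We give a
short, self-contained proof. A fixed finite substitution disposes of the
edge groups and leaves a question about a free product. The substitution is
justified directly from the defining relations, so that neither Britton's
lemma nor the normal form theorem for graphs of groups is needed.
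\end{abstract}
\maketitle

\section{Introduction}

Many decision problems in group theory ask whether an element lies in a
subset which has some finite description. In the \textit{rational subset
problem} the description is a finite automaton. This includes the word
problem and the membership problems for finitely generated subgroups and
submonoids, and one would like to know which constructions preserve its
decidability.

Benois \cite{Benois69} solved the problem for free groups by
\textit{saturation}: wherever a path in the automaton reads a cancelling
pair of letters, one adds a transition which bypasses it. The case of free
products is due to Nedbaj \cite{Nedbaj00}. Kambites, Silva and Steinberg
\cite[Theorem~5.1]{KSS07} extended this to all finite graphs of groups with
finite edge groups. They develop closure properties of a class of languages,
extend saturation to infinite monadic rewriting systems defined by such
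languages, and then obtain a suitable rewriting system from the normal form
theorem for graphs of groups \cite[Theorem~I.11]{Serre03}. Lohrey and
S\'enizergues \cite{LohreySenizergues08} treat HNN extensions and
amalgamated products over finite subgroups by means of reduced sequences.
The most direct argument of this type known to us is the one given by Lohrey
and Steinberg \cite{LohreySteinberg09} for subgroup membership, which adapts
to rational subsets when the edge groups are finite. It needs no rewriting
systems, but its saturation still has to transport edge group elements
between vertex groups, and its correctness still rests on the normal form
theorem.

The purpose of this note is to show that both of these can be avoided. The
idea is easiest to state for an HNN extension
$\langle H, t \mid t\inv a t = \varphi(a) \ (a \in A) \rangle$ with $A$
finite. \textit{A word represents the identity in this group exactly when it
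can be made trivial in the free product $H * \langle t \rangle$ by replacing
each occurrence of $t^{\pm 1}$ with some $(a\inv t \varphi(a))^{\pm 1}$,
where $a \in A$ may vary with the occurrence.} An automaton can guess the
replacements, so only free products need be considered. The statement in
italics is proved by writing down one permutation action. The same action
shows that the vertex groups embed, which is the fact required for the other
direction of the theorem. Thus the only structure theory we use is the
description of a free product by reduced words.

Some of the ingredients are old. Conjugating one finite subgroup to another
by matching their cosets in a regular representation is a classical device
(compare \cite{Hall59,Neumann60}). We add a second coordinate to keep a
record of the path taken, much as in the Kaloujnine--Krasner embedding. The
closest precedent we know for the reduction itself is geometric: Papasoglu
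and Whyte \cite{PapasogluWhyte02} choose coset representatives in a tree of
spaces to show that the HNN extension above, for $A \neq H$, is
quasi-isometric to $H * \BZ$. Substitutions for a stable letter also occur,
for a different purpose, in \cite{SSV11}.

Section~\ref{sec_prelim} fixes our conventions. Section~\ref{sec_free} gives
in full the known argument for free products. Section~\ref{sec_gog} contains
the new step, Lemma~\ref{lem_subst}, followed by the theorem and some
consequences.

\section{Preliminaries}\label{sec_prelim}

In this section, we recall the problem and two routine reductions.

\subsection{Automata and Rational Subsets}

All generating sets are finite and come equipped with an inverse for each
letter. Let $H$ be a group generated by $X$. An \textit{automaton} over $X$
has finitely many states, among them an initial state and some terminal
states, and finitely many directed transitions labelled by words in $X^*$.
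After subdividing transitions, we may suppose that each label is a letter or
the empty word $\varepsilon$. A word is \textit{accepted} if it can be read
along a path from the initial state to a terminal state. The elements of $H$
represented by accepted words form the \textit{rational subset recognised}
by the automaton.

\subsection{The Decision Problem}

The \textit{rational subset problem} for $H$ takes as input an automaton
recognising $R \subseteq H$ and a word representing $h \in H$, and asks
whether $h \in R$. It is enough to solve it for $h = 1$, since $h \in R$ is
equivalent to $1 \in h\inv R$, and an automaton for $h\inv R$ is obtained by
adding a new initial state and one transition.

An algorithm for $H$ yields one for any finitely generated subgroup: in the
input, replace each generator of the subgroup by a word over $X$
representing it. In particular, the choice of generating set does not
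matter.

\section{Free Products}\label{sec_free}

In this section, we deal with free products by the method of Benois
\cite{Benois69}, in essentially the form used for subgroups in
\cite[Section~4]{LohreySteinberg09}.

\begin{proposition}\label{prop_free}
Let $\Phi$ be the free product of finitely generated groups
$H_1, \dots, H_m$ and a free group of finite rank. From algorithms for the
rational subset problems of the $H_i$, one can construct an algorithm for
that of $\Phi$.
\end{proposition}
\begin{proof}
We generate $\Phi$ by disjoint generating sets $X_i$ for the $H_i$, together
with a basis of the free group and its inverses. Call a word \textit{null}
if it lies in some $X_i^*$ and represents $1$ in $H_i$, or if it is
$z z\inv$ for a letter $z$ of the free group. Every non-empty word
representing $1$ in $\Phi$ has a non-empty null factor, for otherwise its
maximal blocks from the individual free factors would form a non-empty
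reduced word.

Given an automaton, repeat the following step for as long as possible: find
states $p$ and $q$ such that a null word can be read from $p$ to $q$ but
there is no $\varepsilon$-transition from $p$ to $q$, and add that
transition. The condition can be tested. For the finitely many words
$z z\inv$ this is clear. For null words over $X_i$, keep only the
transitions labelled in $X_i \cup \{\varepsilon\}$, take $p$ as initial
state and $q$ as sole terminal state, and apply the algorithm for $H_i$. No
step changes the subset $R \subseteq \Phi$ recognised, and with $n$ states
there are at most $n^2$ steps.

In the final automaton, deleting a null factor from an accepted word leaves
an accepted word. A shortest accepted word representing $1$, if there is
one, must therefore be empty. So $1 \in R$ if and only if the final
automaton accepts $\varepsilon$, which we can check.
\end{proof}

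\section{Graphs of Groups and Finite Substitutions}\label{sec_gog}

In this section, we reduce the problem for a graph of groups to the problem
for a free product. We begin with the definitions, following \cite{Serre03}.

Let $Y$ be a finite, connected, non-empty graph, in which each edge $y$ runs
from a vertex $\alpha(y)$ to a vertex $\omega(y)$ and is paired with a
reverse edge $\overline y \neq y$. A \textit{graph of groups} $(G,Y)$
assigns a group $G_v$ to each vertex $v$, and to each edge $y$ a group
$G_y = G_{\overline y}$ with embeddings $\alpha_y : G_y \to G_{\alpha(y)}$
and $\omega_y : G_y \to G_{\omega(y)}$, where
$\alpha_{\overline y} = \omega_y$. Throughout, the $G_y$ are finite and the
$G_v$ have disjoint finite generating sets $X_v$.

Let $\Phi$ be the free product of the vertex groups and the free group on
the edges of $Y$, in which $\overline y$ is identified with $y\inv$. It is
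generated by the set $B$ consisting of the edges and the letters of all the
$X_v$. Let $F = F(G,Y)$ be the quotient of $\Phi$ by the relations
\begin{equation}\label{eq_rel}
\alpha_y(g) \, y = y \, \omega_y(g)
\qquad (y \text{ an edge}, \ g \in G_y).
\end{equation}
The relations for $\overline y$ are equivalent to those for $y$. The
\textit{fundamental group} $\pi_1(G,Y,v_0)$ at a vertex $v_0$ is the
subgroup of $F$ formed by the products $g_0 y_1 g_1 \cdots y_n g_n$ in which
$y_1 \cdots y_n$ is a closed path at $v_0$, $g_0 \in G_{v_0}$ and
$g_i \in G_{\omega(y_i)}$. Choose a path $p_v$ from $v_0$ to each vertex
$v$, with $p_{v_0}$ empty. Inserting factors $p_v\inv p_v$ into these
products shows that the fundamental group is generated by the finitely many
elements
\begin{equation}\label{eq_gens}
p_v \, x \, p_v\inv \quad (x \in X_v)
\qquad \text{and} \qquad
p_{\alpha(y)} \, y \, p_{\omega(y)}\inv \quad (y \text{ an edge}).
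\end{equation}

We now associate a finite set $T_b \subseteq \Phi$ with each letter
$b \in B$. For $x \in X_v$ put $T_x = \{x\}$, and for an edge $y$ put
\[
T_y = \{ \, \alpha_y(g)\inv \, y \, \omega_y(g) \mid g \in G_y \, \}.
\]
Note that $T_{\overline y} = T_y\inv$.

\begin{lemma}\label{lem_subst}
A word $b_1 \cdots b_n$ over $B$ represents $1$ in $F$ if and only if
$1 \in T_{b_1} \cdots T_{b_n}$ in $\Phi$. Moreover, the natural maps
$G_v \to F$ are injective.
\end{lemma}
\begin{proof}
By \eqref{eq_rel}, every element of $T_b$ has the same image in $F$ as $b$.
This gives the ``if'' part. For the rest, we construct a right action of $F$
on the set $\Phi \times \Phi$.

Let each element $h$ of a vertex group act by $(k,f) \cdot h = (kh,fh)$.
Next take one edge $y$ from each pair $\{y, \overline y\}$. The subgroups
$\alpha_y(G_y)$ and $\omega_y(G_y)$ of the countably infinite group $\Phi$
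are finite, so we can list representatives of their left cosets as
$(r_i)_{i \in \BN}$ and $(s_i)_{i \in \BN}$ respectively. Let $y$ act by
\begin{equation}\label{eq_action}
\bigl( r_i \, \alpha_y(g), \ f \, \alpha_y(g) \bigr)
\ \longmapsto \
\bigl( s_i \, \omega_y(g), \ f y \, \omega_y(g) \bigr).
\end{equation}
As $(i,g,f)$ ranges over $\BN \times G_y \times \Phi$, each side runs
through $\Phi \times \Phi$ exactly once: the first coordinate determines $i$
and $g$, and the second then determines $f$. So \eqref{eq_action} is a
permutation, and we let $\overline y$ act as its inverse. For $g' \in G_y$,
both $\alpha_y(g') \, y$ and $y \, \omega_y(g')$ send the left-hand side of
\eqref{eq_action} to
$\bigl( s_i \, \omega_y(gg'), \ f y \, \omega_y(gg') \bigr)$. Hence the
relations \eqref{eq_rel} hold, and $F$ acts. Since $(1,1) \cdot h = (h,h)$
for $h \in G_v$, the map $G_v \to F$ is injective.

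Whatever point it is applied to, a letter $b$ multiplies the second
coordinate on the right by some element of $T_b$. This is clear for
$b \in X_v$, can be read from \eqref{eq_action} for $b = y$, and follows for
$b = \overline y$ because $T_{\overline y} = T_y\inv$. Thus the second
coordinate of $(1,1) \cdot b_1 \cdots b_n$ lies in
$T_{b_1} \cdots T_{b_n}$. If the word represents $1$ in $F$, that coordinate
is $1$.
\end{proof}

For example, if $F = \langle a, y \mid a^2 = 1, \ ay = ya \rangle$ then
$T_y = \{y, aya\}$. The word $a y a \overline y$ is trivial in $F$ but not
in $\Phi$, and it becomes trivial in $\Phi$ when the letter $y$ is replaced
by $aya$ and the letter $\overline y$ is left alone.

The theorem of Kambites, Silva and Steinberg follows at once.

\begin{theorem}\label{thm_gog}
Suppose that $(G,Y)$ is a graph of groups in which $Y$ is finite, connected
and non-empty, the vertex groups are finitely generated and the edge groups
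are finite. Then the following are effectively equivalent:
\begin{itemize}
\item[(i)] $\pi_1(G,Y,v_0)$ has decidable rational subset problem;
\item[(ii)] each $G_v$ has decidable rational subset problem.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_subst}, the map $h \mapsto p_v h p_v\inv$ embeds $G_v$ in
$\pi_1(G,Y,v_0)$. So (i) implies (ii).

Assume (ii). Given an automaton over $B$, replace each transition labelled
by an edge $y$ with parallel transitions labelled by words for the finitely
many elements of $T_y$. By Lemma~\ref{lem_subst}, the subset of $F$
recognised by the old automaton contains $1$ if and only if the subset of
$\Phi$ recognised by the new one does. Proposition~\ref{prop_free} decides
the latter. Hence the rational subset problem is decidable for $F$, and so
for its finitely generated subgroup $\pi_1(G,Y,v_0)$.

In both directions the new algorithms are built explicitly from the given
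ones, the graph $Y$, the generators \eqref{eq_gens} and words for the
elements $\alpha_y(g)$ and $\omega_y(g)$. The coset representatives and the
action in Lemma~\ref{lem_subst} never have to be computed.
\end{proof}

Taking $Y$ to have a single pair of edges, we recover the two most familiar
cases.

\begin{corollary}
An HNN extension of a finitely generated group with finite associated
subgroups has decidable rational subset problem precisely when its base
group does. A free product of two finitely generated groups amalgamated over
a finite subgroup has decidable rational subset problem precisely when both
factors do. Both equivalences are effective.
\end{corollary}

Lemma~\ref{lem_subst} involves no decidability hypothesis, and so applies to
other properties of word problems. Here the \textit{word problem} of a group
is the language of words representing $1$, and a \textit{rational
transduction} is a relation between words recognised by a finite automaton
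whose labels are pairs of words.

\begin{corollary}
Let $\mathcal C$ be a class of languages closed under rational
transductions. If the word problem of $\Phi$ lies in $\mathcal C$, then so
does that of $\pi_1(G,Y,v_0)$.
\end{corollary}
\begin{proof}
Consider the finitely many pairs $(u,b)$ with $b \in B$ and $u$ a chosen
word for an element of $T_b$. The submonoid of $B^* \times B^*$ which they
generate is a rational transduction, and by Lemma~\ref{lem_subst} it carries
the word problem of $\Phi$ onto that of $F$. The word problem of a finitely
generated subgroup of $F$ is obtained from this by an inverse morphism,
which is again a rational transduction.
\end{proof}

For instance, Kropholler and Spriano \cite{KrophollerSpriano17} show that
having multiple context-free word problem is preserved first by free
products, and then by amalgamated products and HNN extensions over finite
subgroups. Multiple context-free languages are closed under rational
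transductions and include the word problem of $\BZ$, so the first of these
results implies the other two.

\begin{thebibliography}{99}

\bibitem{Benois69}
M.~Benois.
Parties rationnelles du groupe libre.
\textit{C. R. Acad. Sci. Paris S\'er. A}, 269:1188--1190, 1969.

\bibitem{Hall59}
P.~Hall.
Some constructions for locally finite groups.
\textit{J. London Math. Soc.}, 34:305--319, 1959.

\bibitem{KSS07}
M.~Kambites, P.~V. Silva and B.~Steinberg.
On the rational subset problem for groups.
\textit{J. Algebra}, 309(2):622--639, 2007.
Numbering as in arXiv:math/0602454.

\bibitem{KrophollerSpriano17}
R.~P. Kropholler and D.~Spriano.
Closure properties in the class of multiple context-free groups.
arXiv:1709.02478, 2017.

\bibitem{LohreySenizergues08}
M.~Lohrey and G.~S\'enizergues.
Rational subsets in HNN-extensions and amalgamated products.
\textit{Internat. J. Algebra Comput.}, 18(1):111--163, 2008.

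\bibitem{LohreySteinberg09}
M.~Lohrey and B.~Steinberg.
An automata theoretic approach to the generalized word problem in graphs of
groups.
arXiv:0905.4395, 2009.

\bibitem{Nedbaj00}
M.~Yu. Nedbaj.
The rational subset problem for free products of groups (in Russian).
\textit{Vestnik Omskogo Universiteta}, no.~2, 2000.

\bibitem{Neumann60}
B.~H. Neumann.
Permutational products of groups.
\textit{J. Austral. Math. Soc.}, 1:299--310, 1960.

\bibitem{PapasogluWhyte02}
P.~Papasoglu and K.~Whyte.
Quasi-isometries between groups with infinitely many ends.
\textit{Comment. Math. Helv.}, 77(1):133--144, 2002.

\bibitem{Serre03}
J.-P. Serre.
\textit{Trees}.
Springer, Berlin, 2003.

\bibitem{SSV11}
P.~V. Silva, X.~Soler-Escriv\`a and E.~Ventura.
Finite automata for Schreier graphs of virtually free groups.
arXiv:1112.5709, 2011.

\end{thebibliography}

\end{document}
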